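# Quantum interferometry in general space-times: exact phase shifts and error bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** The unified description of optical and matter-wave interferometers in terms of lapse and shift requires a stationary space-time, and relativistically exact phase shifts of atom interferometers have been obtained only in flat space-time. This paper removes both restrictions. The phase difference between two arms is written as an integral over a sheet of interpolating rays, without any expansion in the field strength, the velocity, or the recoil. For light-pulse interferometers, the result is expressed through the laser's acceleration, a transverse-motion term, and the Riemann tensor. For atomic fountains, the phase is obtained in elementary closed form at constant curvature, and by a geometrically convergent iteration for variable curvature. In one spatial dimension, the resulting detection probabilities are shown to agree with those of Dirac's equation up to an explicit error, which is of order $10^{-11}$ for terrestrial parameters.

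## I. Introduction

Interference experiments are the most direct source of information on how quantum systems respond to gravity. Gravitational phase shifts have been observed with neutrons [1] and atoms [2], and atomic fountains now resolve tidal fields [3, 4]. Related experiments have been proposed for photons in fibers [5, 6] and on satellite links [7, 8], as well as for the detection of gravitational waves with optical clock transitions [9]. Many of these setups involve moving source masses, moving apparatus, or radiation, and are therefore not stationary.

Mieling, Morling, Hilweg, and Walther [10] gave a common description of optical and matter-wave interferometers at rest in stationary space-times. Their phase shifts are integrals of the lapse and shift of a Killing field, with curvature entering only indirectly. Their fountain phases are truncated series in the time of flight and in $1/c$, and the error of the underlying WKB approximation is not estimated. Mieling [11] subsequently derived WKB transport equations that include guiding potentials and internal states, extending work by Roura [12].

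Covariant prescriptions for the phase along each arm are thus available in any space-time [11–13]. The observable difference between the arms, however, has been evaluated in curved space-time by expansions, such as post-Newtonian series [13, 14] or linearized gravity [15]. The closest exact results are due to Swan and Hogan. They solved a large class of pulse sequences in *flat* space-time within the semiclassical approximation [16], and they related the spatial gradient of the fringes to sectional curvature [17].

The purpose of this paper is to obtain the phase shift itself, exactly, in curved and time-dependent geometries. There are four results.

1. Equation (11) gives the phase difference for light or matter, guided or free, without a Killing field. It contains the lapse and shift integrals of Ref. [10] as a special case.
2. Equations (22) and (25) express the phase of light-pulse interferometers through the Riemann tensor, in four dimensions and without symmetry.
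3. Equations (26) and (27) solve atomic fountains in closed form at constant curvature. To my knowledge, these are the first relativistically exact solutions with non-zero curvature. Equation (30) treats variable curvature with a guaranteed error.
4. Equation (16) bounds the error of the semiclassical detection probability for motion along an axis.

Section II collects the geometry of light signals, Sec. III derives the general phase formula, and Sec. IV relates phases to probabilities. Sections V and VI treat optical and matter-wave experiments, and three longer proofs are placed in appendices. Units are such that $c=\hbar=1$, except in numerical estimates. The signature is $(-,+,+,+)$, and $R_{0i0j}$ reduces to the Hessian of the Newtonian potential. For a quantity defined on both arms, $\Delta X=X_{\rm I}-X_{\rm II}$ and $\bar X=(X_{\rm I}+X_{\rm II})/2$. Einstein's equations are not used.

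## II. Geometry of light signals

Without a Killing field there is no distinguished time coordinate. This section uses the time supplied by the apparatus itself, namely the label of its laser's wave fronts.

*a. Retarded time.* A laser beam defines a function $u$ whose level sets are the wave fronts, labeled by the laser's clock reading at emission. The field $\ell=-\nabla u$ is null and future-directed, and it satisfies $\nabla_\ell\ell=0$. Let $r$ be the affine parameter of $\ell$, with $r=0$ at the emitter, which may be a point source or an aperture. The beam is assumed to have no caustics between the emitter and the probes. Primes denote derivatives with respect to $u$.

*b. Doppler rate.* Consider a timelike curve $x$ in the beam, with tangent $K=dx/d\lambda$, and set $P=du/d\lambda=-\ell\cdot K>0$. The light ray reaching $x(u)$ leaves the emitter at a point $x_{\rm e}(u)$ and has affine length $r(u)$. Parameterize each such ray by $\eta\in[0,1]$, so that its tangent is $V=\partial_\eta=r(u)\ell$. Then $J=\partial_u$ is a Jacobi field with end values $x_{\rm e}'$ and $x'$.

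Differentiating $V\cdot V=0$ twice with respect to $u$, and using $\nabla_uV=\nabla_\eta J$ and $\nabla_\eta V=0$, gives

$$V\cdot\nabla_\eta J=0,\qquad \partial_\eta(V\cdot\nabla_uJ)=R(J,V,J,V)-|\nabla_\eta J|^2. \tag{1}$$

Since $x'=K/P$, one has $\ell\cdot\nabla_ux'=P'/P+\ell\cdot\nabla_KK/P^2$. Integrating Eq. (1) over $\eta$ and dividing by $r(u)$ therefore yields

$$\frac{P'}{P}=\alpha-\frac{\ell\cdot\nabla_KK}{P^2}, \tag{2}$$

where

$$\alpha=\ell\cdot\nabla_ux_{\rm e}'+\int_0^{r(u)}\Big[R(J,\ell,J,\ell)-|\nabla_\ell J|^2\Big]dr. \tag{3}$$

For a point source this is the Doppler identity of Koop and Finn [18, Eq. (2.19)]. The scalar $\alpha$ will be called the Doppler rate. Its first term is then the laser's proper acceleration along the beam. The term $|\nabla_\ell J|^2$ describes transverse motion, and it is non-negative because $\nabla_\ell J$ is orthogonal to a null vector.

*c. Axial geometries.* Suppose that the laser and the probes move in a totally geodesic timelike two-surface. Examples are radial motion in any spherically symmetric space-time and motion along the axis of any axisymmetric one, stationary or not. Let $u$ be the laser's proper time. Since $\ell=\partial_r$ is dual to $-du$, the induced metric is

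$$g=-f\,du^2-2\,du\,dr,\qquad f=1+2a(u)r+2h,\qquad h=\int_0^r(r-\tilde r)\,\kappa(u,\tilde r)\,d\tilde r. \tag{4}$$

Here $a=\frac12\partial_rf|_{r=0}$ is the laser's acceleration, and $\kappa=\frac12\partial_r^2f$ is the curvature component $R_{0z0z}$ in an orthonormal frame of the surface. In two dimensions $\nabla_\ell J$ is proportional to $\ell$, so that

$$\alpha(u,r)=a(u)+\int_0^r\kappa(u,\tilde r)\,d\tilde r=\tfrac12\partial_rf. \tag{5}$$

For an upward beam on Earth, $a\approx9.8\ {\rm m/s^2}$ and $\kappa\approx-3.1\times10^{-6}\ {\rm s^{-2}}$.

## III. Phase differences from interpolating rays

This section works at the eikonal level, as do Refs. [10, 11, 16], and makes no further approximation.

*a. Interferometer arms.* Let $\Sigma_0,\dots,\Sigma_N$ be hypersurfaces that the rays cross transversally and in this order. They represent pulse fronts, crystal slabs, or fiber couplers. The input wave has phase $\Psi_{\rm in}$ on $\Sigma_0$. An arm is specified by phases $\theta_j$ imprinted on the $\Sigma_j$ and by a dispersion relation $H(x,K)=0$ that is smooth between them. The main example is

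$$H=\tfrac12\big(g^{\mu\nu}K_\mu K_\nu+\mu\big),\qquad \mu=m^2. \tag{6}$$

The mass may depend on the internal state and, for guided particles, on position [11, 12]. For light, $\mu=0$, and in a dielectric $g$ is replaced by Gordon's optical metric [19].

A ray is a continuous curve carrying a wave-covector $K$ such that

$$\frac{dx^\mu}{d\lambda}=\frac{\partial H}{\partial K_\mu},\quad \frac{dK_\mu}{d\lambda}=-\frac{\partial H}{\partial x^\mu},\quad H=0,\quad (K^+-K^--d\theta_j)\big|_{T\Sigma_j}=0. \tag{7}$$

Here $K^\mp$ are the values before and after $\Sigma_j$, with $K^-=d\Psi_{\rm in}$ on $\Sigma_0$. If the ray meets $\Sigma_j$ at $x_j$, its final phase is

$$S=\Psi_{\rm in}(x_0)+\sum_{j=0}^N\theta_j(x_j)+\int K_\mu dx^\mu. \tag{8}$$

The phase shift $\Delta\Psi$ at an event $p\in\Sigma_N$ is the difference of $S$ between the two rays that end at $p$. These rays generally start at different points, so the separation phase is included.

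*b. The sheet.* For $s\in[0,1]$, define an auxiliary arm by

$$H_s=H_{\rm II}+s\,\Delta H,\qquad \theta_{j,s}=\theta_{j,\rm II}+s\,\Delta\theta_j. \tag{9}$$

A *sheet* is a continuously differentiable family $\Gamma_s$ of rays of these arms, all ending at $p$, such that $\Gamma_0$ and $\Gamma_1$ are the physical rays.

The existence of a sheet is the only hypothesis needed. By the implicit function theorem, it holds if $p$ is not on a caustic of arm II and the arms differ sufficiently little. It always holds for the fiber interferometers of Sec. V A, and Sec. VI C gives an explicit sufficient condition for fountains.

*c. Phase difference.* On each segment of $\Gamma_s$, integration by parts and Eq. (7) give

$$\begin{aligned}\frac{d}{ds}\int K_\mu dx^\mu&=\Big[K_\mu\frac{dx^\mu}{ds}\Big]+\int\Big(\frac{\partial H_s}{\partial K_\mu}\partial_sK_\mu+\frac{\partial H_s}{\partial x^\mu}\partial_sx^\mu\Big)d\lambda\\&=\Big[K_\mu\frac{dx^\mu}{ds}\Big]-\int\Delta H\,d\lambda.\end{aligned} \tag{10}$$

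The second equality follows by differentiating the constraint $H_s=0$ with respect to $s$.

Now differentiate Eq. (8). The boundary terms at $\Sigma_j$, $j<N$, combine to $K^--K^++d\theta_{j,s}$ applied to $dx_j/ds$. This vanishes because $dx_j/ds$ is tangent to $\Sigma_j$. The boundary term at $\Sigma_N$ vanishes because $x_N=p$ is fixed. Only the explicit $s$-dependence remains, and integration over $s$ yields

$$\boxed{\ \Delta\Psi=\int_0^1ds\,\Big[\sum_{j=0}^N\Delta\theta_j(x_{j,s})-\int_{\Gamma_s}\Delta H\,d\lambda\Big].\ } \tag{11}$$

Equation (11) involves only those properties in which the arms differ. In particular, the large Compton phase common to both arms has canceled identically.

Integration over a coupling parameter is a classical device [20]. Evaluating the integrand at $s=0$ gives first-order perturbation theory in the form used by Storey and Cohen-Tannoudji [21]. For non-relativistic quadratic Hamiltonians with linear $\theta_j$ and $\Psi_{\rm in}$, the points $x_{j,s}$ are affine in $s$, and Eq. (11) becomes the midpoint theorem [22, 23]. The average over the sheet is what replaces the midpoint in a general field.

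*d. Axial rays.* In the metric (4), with pulse fronts $u=u_j$ and piecewise constant mass, one has $K_r=-P$ and $-K_u=\mu/(2P)+fP/2$. Equation (7) reduces to

$$r'=\frac{\mu}{2P^2}-\frac f2,\qquad P'=\alpha P,\qquad S'=-\frac\mu P. \tag{12}$$

At a pulse, $P\to P-\partial_r\theta_j$ and $S\to S+\theta_j$. From now on $u_0=0$.

## IV. Detection probabilities with error bounds

To determine how accurately rays predict count rates, this section compares them with exact solutions of a field equation. The method is that of semiclassical wave packets [24], used for relativistic atom interferometry in Ref. [12]. Corrections to non-relativistic semiclassical phases are studied in Ref. [25]. The aim here is a relativistic bound with explicit constants.

*a. Field equation.* In the null frame $\partial_r$, $\partial_u-\frac12f\partial_r$, Dirac's equation for the metric (4) reads

$$i\partial_u\psi=\tfrac14\{i\partial_r,f\}\psi+\tfrac12m\chi,\qquad i\partial_r\chi=m\psi, \tag{13}$$

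where braces denote the anticommutator. This is an exact reduction of the four-dimensional equation for plane-symmetric fields and geometries. In other cases it is a model that neglects transverse spreading.

Consider a strip $0\le r\le L$ on which $f>0$, $|\kappa|\le\kappa_0$, and $|\partial_r\kappa|\le\kappa_1$. Nothing enters through its ends, so $\chi(u,0)=\psi(u,L)=0$. The probability density on a wave front is $|\psi|^2$.

Pulses are taken to be ideal and instantaneous: on each arm they multiply $\psi$ by $e^{i\theta_j}$ and may change $m$. By linearity, the probability at one output of a balanced interferometer is $\mathsf P=\frac14\|\psi_{\rm I}-\psi_{\rm II}\|^2$, evaluated at $u_N$.

*b. Wave packets.* For each arm, let $(r,P,S)$ solve Eq. (12) with the common initial data $(r_0,P_0,0)$, staying in the strip with $P>0$. Let $y$ be the displacement from this ray, and let $q=i\partial_y$. The input is the restriction to the strip of $e^{-iP_0y}b(0,y)$, where $b$ is a Schwartz function of unit norm. Evolve the envelope by

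$$i\partial_ub=\Big[\frac{\mu q^2}{2P^3}+\frac\alpha2\{q,y\}+\frac{P\kappa y^2}{2}\Big]b, \tag{14}$$

with $b\to e^{i(\partial_r^2\theta_j)y^2/2}b$ at the pulses. All coefficients are evaluated on the ray.

Choose widths $\sigma_y,\sigma_q$ with the following property: at all times, any product of $j$ factors $y$ and $k$ factors $q$, with $j+k\le6$, maps $b$ to a function of norm at most $\sigma_y^j\sigma_q^k$. For centered Gaussians, $2.2$ times the largest rms widths suffices. Assume $\vartheta=\max(\sigma_q/P)\le\frac12$.

*c. Error bound.* Appendix A proves that at the output, $\psi$ differs in norm from $e^{i(S-Py)}b$ by at most

$$\begin{aligned}\varepsilon={}&\int_0^{u_N}\Big[\tfrac16P\kappa_1\sigma_y^3+2\kappa_0\sigma_y^2\sigma_q+\vartheta^3\Big(\frac\mu P+8|\alpha|\sigma_y\sigma_q\Big)\Big]du\\&+2N\vartheta^3+\tfrac16\sigma_y^3\sum_j\sup|\partial_r^3\theta_j|+\varepsilon_\partial.\end{aligned} \tag{15}$$

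The term $\varepsilon_\partial$, defined in Appendix A, accounts for the packet's tails at the ends of the strip. For Gaussians it decays exponentially with the squared distance from the ends.

The exact and approximate output amplitudes have norm at most one, and they differ by at most $(\varepsilon_{\rm I}+\varepsilon_{\rm II})/2$. Consequently,

$$\boxed{\ \Big|\mathsf P-\tfrac12\big[1-{\rm Re}\big(\mathscr V e^{i\Delta\Psi_{\rm c}}\big)\big]\Big|\le\varepsilon_{\rm I}+\varepsilon_{\rm II},\ } \tag{16}$$

where the overlap of the two packets gives

$$\Delta\Psi_{\rm c}=\Delta S+\bar P\,\Delta r,\qquad \mathscr V=\int e^{-i\Delta P\,y}\,b_{\rm I}\big(y-\tfrac12\Delta r\big)\,b_{\rm II}^*\big(y+\tfrac12\Delta r\big)\,dy. \tag{17}$$

The modulus of $\mathscr V$ is the visibility. Its argument is a diffraction correction, and $\mathscr V$ is real if the envelopes are equal and even.

The phase $\Delta\Psi_{\rm c}$ is related to Eq. (11) as follows. For $\Psi_{\rm in}=-P_0(r-r_0)$, the numbers $S$ and $-P$ are the value and slope of each arm's eikonal $\Psi$ at the end of its ray. By Taylor's theorem, $\Delta\Psi_{\rm c}$ differs from $\Delta\Psi$ at $\bar r$ by at most $\frac14(\Delta r)^2\max|\partial_r^2\Psi|$. The two coincide if the rays close.

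*d. Magnitudes.* Consider ${}^{87}$Sr on Earth, with $u_N=2$ s, $\kappa_1=1.5\times10^{-12}\ {\rm m^{-1}s^{-2}}$, $\sigma_y=1$ mm, and $\hbar\sigma_q/m=0.1$ mm/s. The three terms in the integrand of Eq. (15) are about $3\times10^{-13}$, $3\times10^{-15}$, and $5\times10^{-12}$ per second, so that $\varepsilon\approx10^{-11}$. For a single-photon Mach–Zehnder sequence, $|\Delta r|\approx20$ nm, and the difference between $\Delta\Psi_{\rm c}$ and $\Delta\Psi$ is at most about $10^{-12}$ rad.

## V. Optical experiments

### A. Fiber interferometers

In 1983, Tanaka proposed comparing two fiber spools at different heights [5]. To allow for arbitrary motion and time dependence, use coordinates that move with the apparatus and write $g=-\zeta^2(dt-\xi_idx^i)^2+l_{ij}dx^idx^j$. In contrast to Ref. [10], the lapse $\zeta$, the shift $\xi_i$, and the spatial metric $l_{ij}$ may depend on $t$. So may the refractive index $n$, which is assumed to be non-dispersive.

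Parameterize both fibers by $\eta\in[0,1]$, with tangents $e^i$. Light in a fiber obeys

$$\frac{dt}{d\eta}=\mathcal N(t,\eta)=\frac n\zeta\sqrt{l_{ij}e^ie^j}+\xi_ie^i. \tag{18}$$

Both arms are thus described on the same $(t,\eta)$ plane by $H=K_\eta+\mathcal NK_t$. The sheet is obtained by integrating $dt_s/d\eta=\mathcal N_s$ backward from the detection time. With $\omega=-K_t$, Eqs. (7) and (11) give

$$\Delta\Psi=\int_0^1\!ds\int_0^1\!d\eta\;\omega_s(\eta)\,\Delta\mathcal N\big(t_s(\eta),\eta\big),\qquad \frac{d\omega_s}{d\eta}=-\omega_s\,\partial_t\mathcal N_s. \tag{19}$$

In the stationary case, $\omega_s$ equals the constant Killing frequency $\omega_*$. Equation (19) then becomes $\omega_*\Delta\int(n\,dl/\zeta+\xi_idx^i)$, the sum of the lapse-induced and shift-induced phases of Ref. [10]. In general, the fields must be sampled at the times $t_s(\eta)$ and weighted by a frequency that changes during transit.

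### B. Satellite links

Proposals for satellite experiments [7, 8] use equal proper delays $\tau_{\rm d}$ at the emitter and the receiver. If $u(\tau)$ is the retarded time along the receiver's world-line and $\omega$ is the emitted frequency, the two arms have phases $-\omega u(\tau-\tau_{\rm d})$ and $-\omega[u(\tau)-\tau_{\rm d}]$. With $P=du/d\tau$, this gives

$$\Delta\Psi=\omega\int_{\tau-\tau_{\rm d}}^{\tau}(P-1)\,d\tau,\qquad \frac{d\Delta\Psi}{d\tau}=\omega\int_{\tau-\tau_{\rm d}}^{\tau}\alpha P^2\,d\tau, \tag{20}$$

where the second equation assumes a freely falling receiver. Constant $P$ reproduces the redshift formula of Ref. [10]. Equation (20) is a direct consequence of Ref. [18]. The next section shows that the same rate $\alpha$ also governs atom interferometers.

## VI. Matter-wave experiments

### A. Single-photon interferometers

In 2013, Graham *et al.* proposed detectors in which single photons drive transitions between atomic states of masses $m_g<m_e$ [9]. Consider any two-arm sequence of such pulses from one laser, in an arbitrary four-dimensional space-time.

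*a. Exact phase shift.* Define $\Lambda(u)$ by $\Delta\mu=(m_e^2-m_g^2)\Lambda'$ and $\Lambda(0)=0$. It is the excess retarded time that arm I has spent in the excited state. A Mach–Zehnder sequence with pulses at $0,T,2T$ has $\Lambda=T-|u-T|$.

The rays $\Gamma_s$ are broken geodesics. Since the laser phase $F(u)$ is constant on a front, $K^+-K^-$ is proportional to $du$. Because $du$ is null, $P_s$ is therefore continuous across every pulse. The laser frequency that is resonant on $\Gamma_s$ is

$$\omega_s(u)=\frac{m_e^2-m_g^2}{2P_s(u)},$$

as follows from $(K+\omega\ell)^2=K^2-2\omega P$.

Absorption imprints $+F$ and emission imprints $-F$. The total laser phase is thus $\Theta=\sum_j\Delta\theta_j=\int\Lambda'\omega_{\rm L}\,du$, where $\omega_{\rm L}=-F'$. Using $d\lambda=du/P_s$ and $\Delta H=\Delta\mu/2$ in Eq. (11), one finds that the phase shift is the detuning integrated over the sheet:

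$$\Delta\Psi=\int_0^1ds\int_0^{u_N}du\;\Lambda'\,(\omega_{\rm L}-\omega_s). \tag{21}$$

By Eq. (2), $\omega_s'=-\alpha\,\omega_s$ between pulses. For a balanced sequence, meaning $\Lambda(u_N)=0$, integration by parts gives

$$\boxed{\ \Delta\Psi=\Theta-\int_0^1\!ds\int_0^{u_N}\!du\;\Lambda\,\omega_s\Big\{\ell\cdot\nabla_ux_{\rm e}'+\int_0^{r_s(u)}\!\big[R(J,\ell,J,\ell)-|\nabla_\ell J|^2\big]dr\Big\}.\ } \tag{22}$$

This is the exact counterpart of the Newtonian expression $-kgT^2$, and each term in it is coordinate-independent. Curvature appears explicitly through its values on the light rays between the laser and the sheet, and implicitly through the rays and $\omega_s$. If a guiding potential adds the same function $U(x)$ to $\mu$ in both arms, Eq. (2) adds $\ell\cdot\nabla U/(2P_s^2)$ inside the braces.

The transverse term has a definite sign. For a freely falling point laser and $\Lambda\ge0$, flat space-time therefore implies $\Delta\Psi\ge\Theta$, however the atoms move.

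*b. Flat limit.* For axial motion with $\kappa=0$ and constant $a$, one has $\omega_s=\omega_0e^{-au}$ for a plane-wave input, where $\omega_0=(m_e^2-m_g^2)/(2P_0)$. The Mach–Zehnder phase is then

$$\Delta\Psi=\Theta-\frac{\omega_0}{a}\big(1-e^{-aT}\big)^2. \tag{23}$$

Up to the sign convention, this is Eq. (28) of Ref. [16]. That paper also found that a resonant chirp cancels the phase exactly. In Eq. (21), the cancellation occurs because $\omega_s$ is independent of $s$ in this limit.

*c. Newtonian limit.* For $c\to\infty$, $\omega_s$ becomes the wave number $k$, and $\alpha$ becomes the gradient of the potential. Let $\varphi_n$ be the $n$th derivative of the potential at the launch point, $v_{\rm r}$ the recoil velocity, and $\bar v$ the mean initial velocity of the arms. To the order needed, the displacement along $\Gamma_s$ is $\bar vu+(s-\frac12)v_{\rm r}\Lambda-\frac12\varphi_1u^2$.

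The integrals of $\Lambda$, $\Lambda u$, $\Lambda u^2$, and $\Lambda^3$ are $T^2$, $T^3$, $\frac76T^4$, and $\frac12T^4$. Equation (22) thus gives

$$\Delta\Psi-\Theta=-kT^2\Big[\varphi_1+\bar v\varphi_2T-\tfrac7{12}\varphi_1\varphi_2T^2+\big(\tfrac7{12}\bar v^2+\tfrac1{48}v_{\rm r}^2\big)\varphi_3T^2+O(T^3)\Big]. \tag{24}$$

With $\bar v=v_0+v_{\rm r}/2$, this reproduces every term of the effective acceleration in Appendix C of Ref. [10].

*d. Gravitational waves.* Let the laser and the atoms fall freely at separation $L$. Consider a wave of amplitude $h_0$ and frequency $\Omega$, incident normally and polarized along the baseline. Then $R(J,\ell,J,\ell)=\frac12h_0\Omega^2\cos\Omega(u+r)$, while the transverse term is of second order. To first order in $h_0$, and neglecting recoil, Eq. (22) gives the familiar response amplitude $(4\omega_0h_0/\Omega)\sin(\Omega L/2)\sin^2(\Omega T/2)$, cf. Refs. [9, 15].

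### B. Bragg and Raman interferometers

Experiments following Kasevich and Chu [2] use a second, counter-propagating beam. Let it have retarded time $v$, constant frequency $\tilde\omega$, and Doppler rate $\tilde\alpha$. As in Refs. [13, 16], the first beam sets the pulse times.

Each two-photon transition imprints $\pm[F(u)+\tilde\omega v]$. Let $\Lambda'$ now be the difference between the arms' diffraction orders, with $\Lambda(0)=\Lambda(u_N)=0$. Summation by parts along $\Gamma_s$ gives

$$\sum_j\Delta\theta_j=\Theta-\tilde\omega\int\Lambda'v_s'\,du.$$

Here $v'=\tilde P/P$ with $\tilde P=dv/d\lambda$. Applying Eq. (2) to both beams gives $v''=v'(v'\tilde\alpha-\alpha)$ between pulses. For Bragg transitions $\Delta H=0$, and a further integration by parts in Eq. (11) yields

$$\Delta\Psi=\Theta-\tilde\omega\int_0^1ds\Big\{\int_0^{u_N}\Lambda\,v_s'\,(\alpha-v_s'\tilde\alpha)\,du-\sum_j\Lambda(u_j)\,[v_s']_j\Big\}, \tag{25}$$

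where $[v_s']_j$ is the jump caused by the recoil at pulse $j$. For Raman transitions one adds $-\int ds\int du\,\Delta\mu/(2P_s)$. These expressions require neither symmetry nor exact resonance.

### C. Atomic fountains

For the axial geometries (4), the rays can be determined as well.

*a. Constant curvature.* Constant $a$ and $\kappa$ describe a uniformly accelerated laser in de Sitter or anti-de Sitter space. This is the relativistic version of a uniform gravity gradient. Consider a free segment of duration $t$ in retarded time, starting from $(r_0,P_0,S_0)$. Set $D=m/P_0$, $\nu^2=a^2-\kappa$, and

$$C=\cosh\frac{\nu t}2,\qquad Y=\frac1\nu\sinh\frac{\nu t}2,\qquad X=C+(a+\kappa r_0)Y.$$

Appendix B shows that the solution of Eq. (12) is

$$\begin{aligned}P&=P_0\,(X^2+\kappa D^2Y^2),\\ r&=\frac{X\,[r_0C-(1+ar_0)Y]+D^2Y(C-aY)}{X^2+\kappa D^2Y^2},\\ S&=S_0-\frac{2m}{\sqrt\kappa}\arctan\frac{\sqrt\kappa\,DY}{X}.\end{aligned} \tag{26}$$

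These expressions are real for either sign of $\kappa$ and $\nu^2$, and they hold as long as $X$ and $P$ stay positive.

Pulses from above are covered by reflection. With $v=u+2\int_0^rd\tilde r/f$, one has $g=-f\,du\,dv$ and $\tilde P=\mu/(fP)$. Propagation to a front of constant $v$ is given by Eq. (26) with $(u,r,P,a)$ replaced by $(v,-r,\tilde P,-a)$. A two-photon imprint $\pm[F(u)+\tilde\omega v]$ changes $P$ by $\mp2\tilde\omega/f$. The phase of any single-photon, two-photon, or large-momentum-transfer sequence is therefore a finite composition of elementary functions.

For the single-photon Mach–Zehnder sequence, the composition can be carried out explicitly. Set $w(t)=Y/X$, $w_1=w(T)$, and $w_2=w(2T)-w(T)$. For an arm with successive masses $m_1,m_2$, let $D_i=m_i/P_0$ and

$$Z=1+\kappa D_1^2w_1(w_1+w_2),\qquad \mathcal P=\frac{Z^2+\kappa D_2^2w_2^2}{1+\kappa D_1^2w_1^2},\qquad \varrho=\frac{D_1^2w_1Z+D_2^2w_2}{Z^2+\kappa D_2^2w_2^2}.$$

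Arm I has $(m_1,m_2)=(m_e,m_g)$, and arm II has $(m_g,m_e)$. The phase in Eq. (16) is then

$$\boxed{\ \Delta\Psi_{\rm c}=\Theta+P_0\bar{\mathcal P}\,\Delta\varrho-\frac2{\sqrt\kappa}\,\Delta\Big[m_1\arctan\big(\sqrt\kappa D_1w_1\big)+m_2\arctan\frac{\sqrt\kappa D_2w_2}{Z}\Big].\ } \tag{27}$$

This holds to all orders in the curvature, the acceleration, the launch velocity, and the recoil. For $\kappa\to0$, one has $w=(1-e^{-at})/(2a)$, and Eq. (27) becomes $\Theta-2\omega_0(w_1-w_2)$, which is Eq. (23).

*b. Variable curvature.* Power series in $T$ are unsuitable when source masses lie close to the atoms, as in Ref. [4], because the field then varies on scales shorter than the trajectory. The following iteration needs only that $a(u)$ and $\kappa(u,r)$ be continuous, with $|a|\le a_0$ and $|\kappa|\le\kappa_0$ for $0\le r\le L$.

Take a balanced single-photon sequence, an input with $\partial_r\Psi_{\rm in}=-P_0$, and a detection point $r_{\rm f}$. Starting from $r_s^{[0]}=0$, define

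$$\begin{aligned}P_s^{[n]}(u)&=P_0\exp\int_0^u\alpha\big(\tilde u,r_s^{[n]}(\tilde u)\big)\,d\tilde u,\\ \Big(\frac d{du}+a\Big)r_s^{[n+1]}&=\frac{\mu_s}{2(P_s^{[n]})^2}-\frac12-h\big(u,r_s^{[n]}\big),\qquad r_s^{[n+1]}(u_N)=r_{\rm f}.\end{aligned} \tag{28}$$

Each step consists of quadratures, and $r_s^{[1]}$ are the rays of flat space-time. Let $\Delta\Psi^{[n]}$ be Eq. (22) evaluated with $r_s^{[n]}$ and $P_s^{[n]}$, and set

$$\delta=(a_0+\kappa_0L)\,u_N,\qquad \beta=e^{3\delta}\kappa_0u_N\Big(L+\frac{m_e^2u_N}{2P_0^2}\Big). \tag{29}$$

Suppose that the flat rays of the two physical arms satisfy $\beta L<r^{[1]}<(1-\beta)L$. Appendix C proves that the sheet then exists, is unique within the strip, and satisfies

$$\big|\Delta\Psi-\Delta\Psi^{[n]}\big|\le\omega_0\,\kappa_0L\,e^{2\delta}\,\beta^n\int_0^{u_N}|\Lambda|\,du. \tag{30}$$

For the 698 nm strontium transition on Earth, with $T=1$ s and $L=10$ m, one finds $\beta\approx6.2\times10^{-6}$. For $n=0$, which is the flat result, the bound is about 280 rad. It falls below $2\times10^{-3}$ rad for $n=1$, below $2\times10^{-8}$ rad for $n=2$, and below $10^{-13}$ rad for $n=3$.

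## VII. Discussion

This paper extends the unified description of optical and matter-wave interferometers from stationary to general space-times. The main consequences are the following.

- Phase differences need no Killing field. The lapse and shift integrals of Ref. [10] and the non-relativistic midpoint theorem are special cases of Eq. (11).
- The Riemann tensor appears explicitly in the phase of atom interferometers. Gravimeters, gradiometers, and gravitational-wave detectors are described by the same exact formula.
- The exact solutions of Ref. [16] extend to non-zero constant curvature. For variable curvature, a convergent iteration with a known error replaces truncated series.
- For axial motion, the semiclassical approximation is controlled by an explicit bound derived from Dirac's equation.

These results have limits. Pulses are treated as ideal and instantaneous, and spin precession is omitted. The four-dimensional formulas are exact at the eikonal level and assume that a sheet exists, which can fail near caustics. The bound (16) is proved only for single particles in one spatial dimension, with pulse fronts traveling in one direction. Extending it to transverse motion and finite pulse durations remains open.

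## Appendix A: Error bound for Dirac's equation

Equation (13) implies

$$\partial_u|\psi|^2+\tfrac12\partial_r\big(|\chi|^2-f|\psi|^2\big)=0. \tag{A1}$$

Eliminating $\chi=-im\int_0^r\psi\,d\tilde r$ leaves a transport equation with a bounded perturbation, so the problem is well posed in $L^2(0,L)$. By Eq. (A1), $\|\psi\|$ cannot increase.

Suppose that a pair $(\tilde\psi,\tilde\chi)$ solves the second of Eqs. (13) exactly and the first up to a residual of norm $\|\rho\|$. Applying the same identity to the difference from the exact solution shows that $\|\psi-\tilde\psi\|$ grows between two pulses by at most

$$\int\|\rho\|\,du+\Big[\tfrac12\int\big(|\tilde\chi(u,0)|^2+f|\tilde\psi(u,L)|^2\big)du\Big]^{1/2}. \tag{A2}$$

Define $\varepsilon_\partial$ as the sum of the last term over all segments, plus the norm of the final packet outside the strip.

With $\Phi=S-Py$ and $b_3=q^3b/P^3$, choose

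$$\tilde\psi=e^{i\Phi}(b+b_3),\qquad \tilde\chi=m\,e^{i\Phi}\Big(\frac1P-\frac q{P^2}+\frac{q^2}{P^3}\Big)b. \tag{A3}$$

Since $i\partial_r\,e^{i\Phi}=e^{i\Phi}(P+q)$, the second of Eqs. (13) holds exactly. Expand $f$ about the ray as $f=f_0+2\alpha y+f_2$, with $f_2=\kappa y^2+f_3$. On the strip,

$$|f_2|\le\kappa_0y^2,\qquad |\partial_yf_2|\le2\kappa_0|y|,\qquad |f_3|\le\tfrac13\kappa_1|y|^3.$$

By Eq. (12), the residual of the first equation is $e^{i\Phi}\rho$, where

$$\rho=\mathcal L(b+b_3)-\frac\mu2\Big(\frac1P-\frac q{P^2}+\frac{q^2}{P^3}\Big)b,$$

$$\mathcal L=i\partial_u+\frac\mu{2P}-\frac{\mu q}{2P^2}-\frac\alpha2\{q,y\}-\frac{Pf_2}2-\frac14\{q,f_2\},$$

and $\partial_u$ is taken at fixed $y$. Equation (14) reduces this to

$$\rho=-\tfrac12Pf_3b-\tfrac14\{q,f_2\}b+\mathcal Lb_3. \tag{A4}$$

The commutator $[q,y]=i$ implies $1\le2\sigma_y\sigma_q$. Using $\{q,f_2\}=2f_2q+i\partial_yf_2$, the first two terms of Eq. (A4) have norms at most $\frac16P\kappa_1\sigma_y^3$ and $\frac32\kappa_0\sigma_y^2\sigma_q$. For the last term, $P'=\alpha P$ and Eq. (14) give

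$$\|\partial_ub_3\|\le\frac{\sigma_q^3}{P^3}\Big[3|\alpha|+\frac{\mu\vartheta^2}{2P}+|\alpha|\sigma_y\sigma_q+\tfrac12P\kappa_0\sigma_y^2\Big],$$

$$\|(\mathcal L-i\partial_u)b_3\|\le\frac{\sigma_q^3}{P^3}\Big[\frac{\mu(1+\vartheta)}{2P}+|\alpha|\sigma_y\sigma_q+\tfrac12P\kappa_0\sigma_y^2+\tfrac32\kappa_0\sigma_y^2\sigma_q\Big].$$

For $\vartheta\le\frac12$, the terms containing $\mu$ sum to at most $\vartheta^3\mu/P$, and those containing $\alpha$ to at most $8\vartheta^3|\alpha|\sigma_y\sigma_q$. The terms containing $\kappa_0$ sum to at most $(\frac32+\frac14+\frac3{16})\kappa_0\sigma_y^2\sigma_q\le2\kappa_0\sigma_y^2\sigma_q$. Hence $\|\rho\|$ is bounded by the integrand of Eq. (15).

Adding $b_3$ at the start of each of the $N$ segments and removing it at the end costs at most $2N\vartheta^3$. Replacing $\theta_j$ by its quadratic Taylor polynomial costs at most $\frac16\sigma_y^3\sup|\partial_r^3\theta_j|$. Together with Eq. (A2), this proves Eq. (15).

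Finally, a centered Gaussian remains one under Eq. (14) and is annihilated by a normalized lowering operator $A$. Each of $y$ and $q$ has the form $\gamma A+\gamma^*A^\dagger$, with $|\gamma|$ the corresponding rms width. Expanding in number states bounds a product of $n$ such factors acting on $b$ by the product of the widths times $\|(A+A^\dagger)^nb\|=\sqrt{(2n-1)!!}$. This is at most $2.2^n$ for $n\le6$.

## Appendix B: Rays at constant curvature

For constant $a$ and $\kappa\ne0$, one has $\alpha=a+\kappa r$ and $\kappa f=\alpha^2-\nu^2$. Equation (12) gives $\alpha'=\kappa\mu/(2P^2)-(\alpha^2-\nu^2)/2$. Since $\alpha=P'/P$, this is the Ermakov–Pinney equation [26],

$$(\sqrt P)''=\frac{\nu^2}4\sqrt P+\frac{\kappa\mu}{4P^{3/2}}. \tag{B1}$$

The functions $X$ and $Y$ solve its linear part and satisfy $XY'-X'Y=\frac12$, so that $w=Y/X$ obeys $w'=1/(2X^2)$. Substituting $P=P_0X^2\mathcal P(w)$ gives

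$$2\mathcal P\mathcal P_{ww}-\mathcal P_w^2=4\kappa D^2,\qquad \frac{dS}{dw}=-\frac{2mD}{\mathcal P},\qquad a+\kappa r=\frac{2X'}X+\frac{\mathcal P_w}{2X^2\mathcal P}, \tag{B2}$$

with $D=m/P_0$, $\mathcal P(0)=1$, and $\mathcal P_w(0)=0$. Differentiating the first equation shows that $\mathcal P$ is a quadratic polynomial wherever the mass is constant.

On the first segment, $\mathcal P=1+\kappa D^2w^2$, which gives $P$ and $S$ in Eq. (26). The expression for $r$ follows from $\kappa r=P'/P-a$, together with $2Y'=C$ and $2X'-aX=\kappa[r_0C-(1+ar_0)Y]$.

At a single-photon pulse, $r$ and $P$ are continuous, and hence so are $\mathcal P$ and $\mathcal P_w$. With $\mathcal P_1=1+\kappa D_1^2w_1^2$ and $x=w-w_1$, the second segment is therefore

$$\mathcal P=\frac{(\mathcal P_1+\kappa D_1^2w_1x)^2+\kappa D_2^2x^2}{\mathcal P_1}. \tag{B3}$$

The substitution $z=x/(\mathcal P_1+\kappa D_1^2w_1x)$ turns $dx/\mathcal P$ into $dz/(1+\kappa D_2^2z^2)$. At $x=w_2$ one has $z=w_2/Z$, which gives the second arctangent in Eq. (27).

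At the same point, Eq. (B3) gives the stated value of $\mathcal P$, as well as $\mathcal P_w/\mathcal P=2\kappa\varrho$. Since $X$ is common to both arms, Eq. (B2) implies $\Delta r=\Delta\varrho/X^2$. Thus $\bar P\Delta r=P_0\bar{\mathcal P}\Delta\varrho$, which completes the derivation of Eq. (27). The case $\kappa=0$ follows by continuity.

## Appendix C: Convergence for variable curvature

Equation (28) defines a map $\mathcal T_s:r^{[n]}\mapsto r^{[n+1]}$ on continuous functions from $[0,u_N]$ to $[0,L]$. Its fixed points are precisely the solutions of Eq. (12) with $P(0)=P_0$ and $r(u_N)=r_{\rm f}$.

Let two trial functions differ by $d$ in the supremum norm. Both satisfy $|\ln(P/P_0)|\le\delta$, and their values of $\ln P$ differ by at most $\kappa_0ud$. The source terms in Eq. (28) therefore differ by at most

$$\big(m_e^2P_0^{-2}e^{2\delta}u+L\big)\kappa_0d.$$

The integrating factor of $d/du+a$ is at most $e^\delta$. Integration over $u$ shows that $\mathcal T_s$ has Lipschitz constant at most $\beta$, and the hypothesis implies $\beta<\frac12$.

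The flat ray $\mathcal T_s0$ is affine in $s$, so it lies in $(\beta L,(1-\beta)L)$ for every $s$. Since $\|\mathcal T_sr-\mathcal T_s0\|\le\beta L$, the map takes its domain into its interior. Banach's theorem gives a unique fixed point $r_s$, with $\|r_s-r_s^{[n]}\|\le\beta^nL$. By the implicit function theorem, $r_s$ is continuously differentiable in $s$, so these rays form a sheet.

The integrand of Eq. (22) is $\Lambda\omega\alpha$, where $\omega=\omega_0P_0/P\le\omega_0e^\delta$ and $|\alpha|\le\delta/u_N$. Changing the curve by $d$ changes $\alpha$ by at most $\kappa_0d$ and $\omega$ by at most $\omega_0e^\delta\kappa_0u_Nd$. The product $\omega\alpha$ thus changes by at most $\omega_0e^\delta(1+\delta)\kappa_0d\le\omega_0e^{2\delta}\kappa_0d$. Setting $d=\beta^nL$ proves Eq. (30).

## References

[1] R. Colella, A. W. Overhauser, and S. A. Werner, Phys. Rev. Lett. **34**, 1472 (1975).

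[2] M. Kasevich and S. Chu, Phys. Rev. Lett. **67**, 181 (1991).

[3] P. Asenbaum *et al.*, Phys. Rev. Lett. **118**, 183602 (2017).

[4] C. Overstreet *et al.*, Science **375**, 226 (2022).

[5] K. Tanaka, Phys. Rev. Lett. **51**, 378 (1983).

[6] C. Hilweg *et al.*, New J. Phys. **19**, 033028 (2017).

[7] D. Rideout *et al.*, Class. Quantum Grav. **29**, 224011 (2012).

[8] D. R. Terno *et al.*, Phys. Rev. D **101**, 104052 (2020).

[9] P. W. Graham, J. M. Hogan, M. A. Kasevich, and S. Rajendran, Phys. Rev. Lett. **110**, 171102 (2013).

[10] T. B. Mieling, T. Morling, C. Hilweg, and P. Walther, *Quantum interferometry in external gravitational fields*, Phys. Rev. A **112**, 062211 (2025), arXiv:2507.21808.

[11] T. B. Mieling, *Internal dynamics and guided motion in general relativistic quantum interferometry*, arXiv:2602.21001.

[12] A. Roura, Phys. Rev. X **10**, 021014 (2020).

[13] S. Dimopoulos, P. W. Graham, J. M. Hogan, and M. A. Kasevich, Phys. Rev. D **78**, 042003 (2008).

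[14] M. Werner *et al.*, *Atom interferometers in weakly curved spacetimes using Bragg diffraction and Bloch oscillations*, arXiv:2310.03719.

[15] L. Badurina *et al.*, *Signatures of linearized gravity in atom interferometers: A simplified computational framework*, arXiv:2409.03828.

[16] H. Swan and J. M. Hogan, *Relativistically exact phase shifts for atom interferometers in flat spacetime*, arXiv:2607.10042.

[17] H. Swan and J. M. Hogan, *Atom interferometer phase shear and spacetime sectional curvature*, arXiv:2508.21331.

[18] M. J. Koop and L. S. Finn, *Gravitational wave detector response in terms of spacetime Riemann curvature*, arXiv:1310.2871.

[19] W. Gordon, Ann. Phys. (Leipzig) **377**, 421 (1923).

[20] J. G. Kirkwood, J. Chem. Phys. **3**, 300 (1935).

[21] P. Storey and C. Cohen-Tannoudji, J. Phys. II France **4**, 1999 (1994).

[22] C. Antoine and C. J. Bordé, Phys. Lett. A **306**, 277 (2003).

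[23] C. Overstreet, P. Asenbaum, and M. A. Kasevich, Am. J. Phys. **89**, 324 (2021).

[24] G. A. Hagedorn, Commun. Math. Phys. **71**, 77 (1980).

[25] W. LaRow, M. Edwards, and C. A. Sackett, *Beyond the semiclassical approximation in atom interferometry*, arXiv:2410.08040.

[26] E. Pinney, Proc. Amer. Math. Soc. **1**, 681 (1950).
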